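\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ea}{\mathbf{E}_{\alpha}}
\newcommand{\Pa}{\mathbf{P}_{\alpha}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\half}{\tfrac12}

\title[Values on half-lines]{Values of the Riemann zeta function on half-lines through the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the points where the curve $t\mapsto\zeta(\frac12+it)$ crosses a given open half-line issuing from the origin, such as the negative real axis. We prove unconditionally that the $2k$-th moment over the crossings up to height $T$ is $\gg T(\log T)^{k^2+1}$ for every real $k$, and that this is the true order for $0\le k\le2$. The lower bound comes from a Gaussian estimate for the number of crossings in each segment $[x,Cx]$ of the half-line. In particular, the zeta function takes arbitrarily small real values of either sign on the critical line.
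\end{abstract}

\maketitle

{\small\noindent{\sc Keywords:} Riemann zeta function, Gram points, discrete moments, large deviations}

\section{Introduction and statement of the main results}

This paper asks where, and how often, the curve $t\mapsto\zeta(\half+it)$ meets a prescribed half-line. Kalpokas, Korolev and Steuding \cite{KKS} showed that it meets both halves of every line through the origin arbitrarily far out. We shall see that the crossings occur at all scales, large and small, and at least as often as the Gaussian law for $\log|\zeta(\half+it)|$ suggests.

Write the functional equation as $\zeta(s)=\Delta(s)\zeta(1-s)$, so that $\Delta(\half+it)=e^{-2i\vartheta(t)}$ with the Riemann--Siegel function $\vartheta$. For real $\phi$, the generalized Gram points $t_n(\phi)$ of Kalpokas and Steuding \cite{KS} are the positive solutions of $\Delta(\half+it)=e^{2i\phi}$. At these points $e^{-i\phi}\zeta(\half+it)$ is real. The first theorem of \cite{KKS} states that
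\begin{equation}\label{old}
\sum_{0<t_n(\phi)\le T}|\zeta(\half+it_n(\phi))|^{2k}\gg T(\log T)^{k^2+1}\qquad\text{for rational }k\ge1;
\end{equation}
Christ and Kalpokas \cite{CK} extended it to derivatives. The sum in (\ref{old}) mixes the two halves of the line $e^{i\phi}\R$. In \cite{KKS} they are separated for $k=\frac32$ by means of the third moment, which gives values of size $(\log T)^{5/4}$ on each half. To treat a single half-line we put
\[
\G_\phi(T,H)=\{t\in[T,T+H]:\ e^{-i\phi}\zeta(\half+it)\in(0,\infty)\}.
\]
This set consists of points $t_n(\phi)$ and contains no zeros. The choice $\phi=\pi$ selects the negative values.

Our first result extends (\ref{old}) to all real exponents, to each half-line, and to short intervals. In the next three statements $0<\varepsilon\le\frac12$ is fixed, $c,C,T_0$ are suitable positive constants depending only on $\varepsilon$, and
\[
T\ge T_0,\qquad T^{1/2+\varepsilon}\le H\le T,\qquad \phi\in\R .
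\]

\begin{Theorem}\label{Th1}
Let $k$ be real, put $K=|k|+2$, and suppose that $K^2\log K\le c\log T$. Then
\[
\sum_{t\in\G_\phi(T,H)}|\zeta(\half+it)|^{2k}\ge e^{-CK^2}H\log T\left(\frac{\log T}{K^2\log K}\right)^{k^2}.
\]
In particular, the sum is $\gg H(\log T)^{k^2+1}$ for every fixed real $k$.
\end{Theorem}

\noindent For large $k$ the dependence on $k$ has the same shape as in the bound of Heap and Soundararajan \cite{HS} for the continuous moments. The case $k=0$ says that each sign occurs with positive frequency; for Gram points in long intervals this goes back to an assertion of Selberg \cite{Sel}. We deduce Theorem \ref{Th1} from a local estimate.

\begin{Theorem}\label{Th2}
Let $K\ge2$ satisfy $K^2\log K\le c\log T$, and put $\ell=\log\frac{\log T}{K^2\log K}$. Then, for every real $V$ with $|V|\le K\ell$,
\[
\#\bigl\{t\in\G_\phi(T,H):\ \bigl|\log|\zeta(\half+it)|-V\bigr|\le C\bigr\}
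\ge\frac{H\log T}{\sqrt{\log\log T}}\exp\Bigl(-\frac{V^2}{\ell}-CK^2\Bigr).
\]
\end{Theorem}

\noindent For fixed $K$ the right-hand side has the order of $H\log T$ times the density at $V$ of a centred Gaussian of variance $\frac12\log\log T$. The width of the window depends on neither $K$ nor $V$. Hence the crossings leave no long gaps on a logarithmic scale:

\begin{Corollary}\label{Cor1}
If $|\log x|\le c\sqrt{\log T/\log\log T}$, then at least $H^{1-C/\log\log T}$ points $t\in[T,T+H]$ satisfy $e^{-i\phi}\zeta(\half+it)\in[x,Cx]$.
\end{Corollary}

\noindent Larger values of $|\zeta(\half+it)|$ are known \cite{Sou,BS}; here both the argument and the order of magnitude are prescribed. Small values at Gram points were studied by Korolev \cite{Kor}. Kalpokas and \v Sarka \cite{KSa} obtained arbitrarily small non-zero real values under the hypothesis that no Gram point is the ordinate of a zero. Corollary \ref{Cor1} removes this hypothesis and gives either sign.

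The bounds are sharp in the following ranges.

\begin{Corollary}\label{Cor2}
Uniformly in $\phi$, as $T\to\infty$,
\begin{equation}\label{sharp1}
\sum_{t\in\G_\phi(T,T)}|\zeta(\half+it)|^{2k}\asymp T(\log T)^{k^2+1}
\end{equation}
for fixed $0\le k\le2$, and for every fixed $k\ge0$ if the Riemann hypothesis holds. Unconditionally, for fixed $0<a<1$ and $a\le V/\log\log T\le2-a$,
\begin{equation}\label{sharp2}
\#\{t\in\G_\phi(T,T):\ |\zeta(\half+it)|>e^V\}\asymp\frac{T\log T}{\sqrt{\log\log T}}\exp\Bigl(-\frac{V^2}{\log\log T}\Bigr).
\end{equation}
\end{Corollary}

\noindent The order in (\ref{sharp1}) agrees with the random matrix model of Hughes and Kim \cite{HK} for the full line.

The closest relatives of Theorem \ref{Th2} concern the Lebesgue measure of the set where $\log|\zeta|>V$, with no condition on the argument. They are due to Arguin and Bailey \cite{AB1,AB2}, Arguin and Creighton \cite{AC}, and Hagen and Heap \cite{HH}. As in \cite{HS}, we compare weighted first and second moments. The weights are built from truncated exponentials over blocks of primes, following Harper \cite{Har} and Radziwi\l\l{} and Soundararajan \cite{RS}. They are localized by a band-limited window, as in Arguin, Bourgade and Radziwi\l\l{} \cite{ABR}; the partial integration in Section \ref{construct} also appears in \cite[Lemma 6]{HH}. To single out a half-line we add a \emph{positive} factor which favours those $t$ where a short Euler product points in the direction $\phi$. This makes the first moment positive and of full size, and no higher odd moment is needed.

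Section 2 collects three lemmas. Section 3 establishes the key Proposition \ref{Prop} and derives Theorems \ref{Th2} and \ref{Th1} and Corollary \ref{Cor1} from it. Section 4 supplies the upper bounds for Corollary \ref{Cor2}.

\section{Preliminaries}

We may assume $\varepsilon\le\frac1{20}$. Put $\delta=\varepsilon/10$, $H_0=T^{1/2+\varepsilon}$ and $L=\log\log T$, and let $T\le T_1\le2T$. In Sections 2 and 3 implied constants depend at most on $\varepsilon$, unless a subscript says otherwise. We abbreviate $t_n=t_n(\phi)$ and
\[
f(t)=e^{-i\phi}\zeta(\half+it).
\]
Fix a smooth function $w\not\equiv0$ with $0\le w\le1$ and compact support in $(0,1)$. Our discrete mean is
\[
\langle F\rangle=\frac1{\mathcal N}\sum_n w\Bigl(\frac{t_n-T_1}{H_0}\Bigr)F(t_n),\qquad
\mathcal N=\int w\Bigl(\frac{t-T_1}{H_0}\Bigr)\frac{\vartheta'(t)}{\pi}\,dt\asymp H_0\log T.
\]

Let $z=(z_p)_{p\le T}$ be independent random variables, uniform on the unit circle, with expectation $\E$. Extend $z(p)=z_p$ completely multiplicatively to positive rationals. A \emph{polynomial of height at most $N$} is a linear combination of the $z(n/n')$ with $n,n'\le N$. Conjugation preserves such a bound, and under multiplication the bounds multiply. A function of $z$ is regarded as a function of $t$ through $z_p=p^{-it}$.

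\begin{Lemma}\label{quad}
If $F$ is a polynomial of height at most $T^{1/2+5\delta}$, then $\langle F\rangle=\E F+O(T^{-10}\E|F|)$.
\end{Lemma}

\begin{proof}
The $t_n$ are the points where $(\vartheta(t)+\phi)/\pi$ is an integer. Poisson summation in this variable gives
\[
\mathcal N\langle z(r)\rangle=\sum_{j\in\mathbb Z}e^{2ij\phi}\int w\Bigl(\frac{t-T_1}{H_0}\Bigr)\frac{\vartheta'(t)}\pi e^{i(2j\vartheta(t)-t\log r)}\,dt.
\]
Here $2\vartheta'(t)=\log T+O(1)$ and $\vartheta^{(l)}(t)\ll_l T^{1-l}$ for $l\ge2$. Let $z(r)$ occur in $F$. If $j\ne0$, the derivative of the phase has modulus $\gg|j|\log T$, because $|\log r|\le\frac35\log T$. If $j=0$ and $r\ne1$, its modulus is $|\log r|\ge T^{5\delta}/H_0$. In both cases repeated partial integration bounds the integral by $O(T^{-12}/(1+j^2))$. The term $j=0$, $r=1$ equals $\mathcal N$. Finally, $F$ has at most $T^2$ coefficients, each of modulus at most $\E|F|$.
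\end{proof}

We need an approximate functional equation whose cut-off is smooth in the variable $\log n/\log T$.

\begin{Lemma}\label{afe}
There is a function $g(u)=\int_\R\hat g(y)e^{-iuy}\,dy$ with $g(0)=1$, with $g(u)=0$ for $u\ge\frac12+\delta$, and with $\hat g(y)\ll\exp(-c_1\sqrt{|y|})$ for some $c_1=c_1(\varepsilon)>0$, such that
\[
f=2\Re(e^{-i\phi}A)+O(T^{-1/10}),\qquad A=\sum_{n\ge1}g\Bigl(\frac{\log n}{\log T}\Bigr)\frac{z(n)}{\sqrt n},
\]
at all points $t_n\in[T_1,T_1+H_0]$.
\end{Lemma}

\begin{proof}
For $x,y\ge1$ with $2\pi xy=t$, the formula of Hardy and Littlewood \cite[Chapter IV]{Tit} reads
\[
\zeta(\half+it)=\sum_{n\le x}n^{-1/2-it}+\Delta(\half+it)\sum_{n\le y}n^{-1/2+it}+O(x^{-1/2}+y^{-1/2}).
\]
Let $h(u)$ be the probability density on $(-\delta,\delta)$ proportional to $\exp(-1/(\delta^2-u^2))$. This standard bump function has Fourier transform $\ll\exp(-c_1\sqrt{|y|})$. Put $\omega(t)=\log(t/2\pi)/(2\log T)\le\frac12$, take $x=T^{\omega(t)+u}$ and $y=T^{\omega(t)-u}$, and integrate against $h(u)$. Since $h$ is even, both sums acquire the weight $(h*\mathbf 1_{[-1,\omega(t)]})(\log n/\log T)$. The error is $O(T^{-1/4+\delta/2})$.

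Set $g=h*\mathbf 1_{[-1,\omega(T_1)]}$. Replacing $\omega(t)$ by $\omega(T_1)$ changes each weight by $O(H_0/T)$, and each sum by $O(T^{-1/4+\varepsilon+\delta/2})$. It remains to use $\Delta(\half+it_n)=e^{2i\phi}$.
\end{proof}

The logarithm of an Euler factor will be approximated by
\[
s_p=\sum_{j=1}^{20}\frac{z_p^j}{jp^{j/2}}.
\]
Note that $|s_p|\le2/\sqrt p$, $\E s_p=0$ and $\E(\Re s_p)^2=1/(2p)+O(p^{-2})$.

\begin{Lemma}\label{char}
Give $z_p$ any probability density which is at least $\rho>0$ with respect to the uniform law. Let $\xi,\xi'$ be real with $\xi^2+\xi'^2\le p/2$, and put $x=\xi\Re s_p+\xi'\Im s_p$. Then $x$ has variance at least $\rho(\xi^2+\xi'^2)/(2p)$, and the mean of $e^{ix}$ has modulus at most $\exp(-\rho(\xi^2+\xi'^2)/(10p))$.
\end{Lemma}

\begin{proof}
The variance is at least $\rho$ times the variance under the uniform law, which gives the first claim. If $x'$ is an independent copy of $x$, then $|x-x'|\le2\sqrt2<\pi$. The squared modulus in question is the mean of $\cos(x-x')\le1-(x-x')^2/5$, and the second claim follows.
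\end{proof}

We shall combine this with Esseen's concentration inequality \cite[Chapter III]{Pet}: every finite positive measure $\mu$ on $\R$ satisfies
\begin{equation}\label{esseen}
\sup_x\mu([x,x+1])\ll\int_{-1}^1\Bigl|\int e^{i\xi u}\,d\mu(u)\Bigr|\,d\xi.
\end{equation}

\section{The key proposition}

Let $K,\ell,V$ be as in Theorem \ref{Th2}. We use a large integer $m$, which will be fixed in terms of $\varepsilon$. The constant $c$ is then taken small, and $T$ large, in terms of $m$ and $\varepsilon$. Thus $\ell\ge\log(1/c)$ is as large as we please. \emph{Implied constants do not depend on $m$ unless this is indicated.} Put
\[
\eta=\frac{\delta}{300m},\qquad X=T^\eta,\qquad Y=X^{1/K^2}.
\]
Let $\mathcal P'$ be the set of primes in $(K^2,Y]$, and $\mathcal P''$ the set of all other primes $p\le X$. Mertens' theorem gives
\[
\ell':=\sum_{p\in\mathcal P'}\frac1p=\ell+O_m(1)\ge\frac\ell2,\qquad
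\sum_{p\in\mathcal P''}\frac1p\ll\log K,\qquad \frac L2\le\sum_{p\le X}\frac1p\le2L.
\]
Write $\sum_{p\le X}s_p=U+i\Psi$ with real $U,\Psi$, and split $U=U'+U''$ according to $\mathcal P'$ and $\mathcal P''$.

We first change the measure so that $U$ has mean $V$. For real $\alpha$ with $|\alpha|\le3K$ put $\Lambda=\log\E e^{2\alpha U'}$. Let $\Pa$ be the probability measure with density $e^{2\alpha U'-\Lambda}$, and $\Ea$ its expectation. Since $|2\alpha s_p|\le12$ on $\mathcal P'$, the $z_p$ remain independent, with densities between two positive absolute constants. For $p\in\mathcal P'$, Taylor expansion gives
\[
\log\E e^{2\alpha\Re s_p}=\frac{\alpha^2}p+O\Bigl(\frac{K^3}{p^{3/2}}\Bigr),\qquad
\Ea\Re s_p=\frac\alpha p+O\Bigl(\frac{K^2}{p^{3/2}}\Bigr).
\]
Hence
\begin{equation}\label{Lambda}
\Lambda=\alpha^2\ell+O_m(K^2),\qquad \Ea U=\alpha\ell'+O(K).
\end{equation}
As $|V|\le K\ell\le2K\ell'$, continuity allows us to fix $\alpha\in[-3K,3K]$ with $\Ea U=V$.

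Our window is
\[
B(x)=\int_{-1}^1(1-|\xi|)^2e^{i\xi x}\,d\xi=\frac{4(x-\sin x)}{x^3}\asymp(1+|x|)^{-2}.
\]
Under $\Pa$ the variance of $U$ is $\asymp L$ by Lemma \ref{char}, and the third absolute central moments of its summands have bounded sum. By the Berry--Esseen theorem \cite[Chapter V]{Pet}, its distribution function is within $O(L^{-3/2})$ of the Gaussian one with the same mean and variance. Therefore $\Pa(|U-V|\le1)\gg L^{-1/2}$, and $\Ea B(U-V)^2\gg L^{-1/2}$. Define the positive functions
\[
G_0=\kappa e^{\alpha U'}B(U-V),\qquad G_1=G_0\,e^{-U}\bigl(2+\cos(\Psi-\phi)\bigr),
\]
where $\kappa>0$ is determined by $\E G_0^2=1$. We have just shown that
\begin{equation}\label{G0}
G_0^2\ll\sqrt L\;e^{2\alpha U'-\Lambda}(1+|U-V|)^{-4}.
\end{equation}

\begin{Proposition}\label{Prop}
For $m$ large enough there are real-valued polynomials $Q_0,Q_1$ and $\Xi\ge0$ with the following properties. Wherever $\Xi\le1$, we have
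\begin{equation}\label{good}
|U-V|\le m,\qquad|U''|\le mK,\qquad Q_a=(1+O(e^{-m/2}))G_a\quad(a=0,1).
\end{equation}
Moreover,
\begin{equation}\label{second}
\langle Q_0^2\rangle\ll1,\qquad\langle\Xi Q_0^2\rangle\ll m^{-2},\qquad\langle f^2Q_1^2\rangle\ll m,
\end{equation}
and
\begin{equation}\label{first}
\langle fQ_0Q_1\rangle\ge\half.
\end{equation}
\end{Proposition}

\subsection{Proof of Proposition \ref{Prop}}

\subsubsection{The localized measure}
Let $\nu$ be the probability measure with density $G_0^2$ with respect to the uniform law, and $\|\cdot\|_q$ the norm of $L^q(\nu)$. Put $K_p=K$ on $\mathcal P'$ and $K_p=1$ on $\mathcal P''$.

Suppose that $F_p$ is a real function of $z_p$ with $\E F_p=0$ and $|F_p|\le\gamma_p/\sqrt p$, where $\gamma_p\ll1$. We claim that
\begin{equation}\label{expo}
\int\exp\Bigl(\sum_{p\le X}F_p\Bigr)d\nu\ll\exp\Bigl(O\Bigl(\sum_{p\le X}\frac{K_p\gamma_p}p\Bigr)\Bigr).
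\end{equation}
Indeed, under $\Pa$ the density of $z_p$ is $1+O(K_p/\sqrt p)$, so $\Ea e^{F_p}\le1+O(K_p\gamma_p/p)$. Under the probability measure proportional to $\exp(\sum F_p)\,d\Pa$, the $z_p$ are independent with densities $\gg1$. By Lemma \ref{char} and (\ref{esseen}), $U$ then lies in any unit interval with probability $O(L^{-1/2})$. Summing over unit intervals and using (\ref{G0}) proves (\ref{expo}).

Take $F_p=\pm K^{-1}\Re s_p$ on $\mathcal P''$ and $F_p=0$ on $\mathcal P'$; then take $F_p=-4\Re s_p$ for all $p$. Since $K\ll\sqrt{\log T}$, we obtain
\begin{equation}\label{Upp}
\|U''\|_4\ll K,\qquad\|e^{-U}\|_4\ll e^{O(KL)}=T^{o(1)}.
\end{equation}

Next consider, for real $\tau$, the Euler product
\[
P_\tau=\prod_{p\le X}(1-z_pp^{-1/2-i\tau})^{-1}.
\]
Because $\sum_p\sum_{j>20}j^{-1}p^{-j/2}<10^{-3}$, we have
\begin{equation}\label{P0}
|P_0e^{-U-i\Psi}-1|\le\tfrac1{100}.
\end{equation}
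For $\tau\ne0$ put $\lambda=|\tau|\log X$ and $\gamma=\max(1,\lambda^{-1/2})$. Write $P_\tau/P_0=e^D$, where $D=\sum_{p\le X}D_p$ and
\[
D_p=\sum_{j\ge1}\frac{z_p^j(p^{-ij\tau}-1)}{jp^{j/2}}\ll\frac{\min(1,\sqrt{|\tau|\log p})}{\sqrt p}.
\]
Then
\[
|e^D-1|^4\le\gamma^{-4}e^{4\gamma|D|}\le\lambda^2\sum_{j=0}^3\exp\bigl(8\gamma\Re(i^jD)\bigr).
\]
We apply (\ref{expo}) to each term, with $\gamma_p\ll\gamma\min(1,\sqrt{|\tau|\log p})\le1$. By the choice of $Y$,
\[
\sum_{p\le X}\frac{K_p\gamma_p}p\ll\gamma\sqrt{|\tau|}\bigl(\sqrt{\log X}+K\sqrt{\log Y}\bigr)\ll1+\sqrt\lambda.
\]
Thus $\|P_\tau/P_0-1\|_4\ll\sqrt\lambda\,e^{O(\sqrt\lambda)}$. For $\tau=y/\log T$ we have $\lambda=\eta|y|$. When $m$ is large, the decay of $\hat g$ absorbs the exponential, and Minkowski's inequality gives
\begin{equation}\label{Rbound}
\|R\|_4\ll m^{-1/2},\qquad\text{where}\quad R=\int_\R|\hat g(y)|\,\Bigl|\frac{P_{y/\log T}}{P_0}-1\Bigr|\,dy.
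\end{equation}

Finally, $B^2$ is the Fourier transform of a bounded function supported in $[-2,2]$. Lemma \ref{char}, used for $p\ge17$, therefore yields
\begin{equation}\label{phase}
\int e^{ij\Psi}d\nu\ll\sqrt L\max_{|\xi|\le2}\bigl|\Ea e^{i\xi U+ij\Psi}\bigr|=o(1)\qquad(j=1,2).
\end{equation}

\subsubsection{Blocks of primes}
We divide the primes $p\le X$ into the blocks
\[
\mathcal P'\cap(Y^{e^{-d}},Y^{e^{1-d}}],\qquad\mathcal P''\cap(X^{e^{-d}},X^{e^{1-d}}]\qquad(d=1,2,\dots),
\]
discarding empty ones. For a block $b$, let $d_b$ be its value of $d$; each value occurs at most twice. Put $(K_b,\alpha_b)=(K,\alpha)$ for blocks of the first kind and $(K_b,\alpha_b)=(1,0)$ for the others, and write $S_b=\sum_{p\in b}s_p$. Then
\begin{equation}\label{blocks}
\sigma_b:=\sum_{p\in b}\frac1p\ll1,\qquad\log p\le e^{1-d_b}K_b^{-2}\log X\quad(p\in b).
\end{equation}
A real variable $x$ of mean zero with $|x|\le M$ satisfies $\E e^x\le e^{M^2/2}$. Since also $\E e^{2\alpha_b\Re S_b}\ge1$, we get
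\[
\Ea e^{160K_b|S_b|}\le\E e^{166K_b|S_b|}\le\sum_{j=0}^3\E e^{332K_b\Re(i^jS_b)}\le e^{O(K_b^2)}.
\]
Hence there is an absolute constant $m_0>0$ such that
\[
W_b=\exp(20K_b|S_b|-m_0K_b^2d_b)
\]
satisfies $\Ea W_b^j\le e^{-d_b}$ for $1\le j\le8$. Put $W=\prod_b(1+W_b)$. For $|\xi|\le1$, Lemma \ref{char} and $\sigma_b\ll1$ give, with an absolute $c_2>0$,
\[
\bigl|\Ea(1+W_b)^8e^{i\xi\Re S_b}\bigr|\le e^{-c_2\xi^2\sigma_b}+255e^{-d_b}\le\exp\bigl(-c_2\xi^2\sigma_b+O(e^{-d_b})\bigr).
\]
By independence, $\Ea W^8e^{i\xi U}\ll e^{-c_2\xi^2L/2}$. Now (\ref{esseen}) shows that $\Ea W^8\mathbf 1_{x\le U\le x+1}\ll L^{-1/2}$ for all $x$. With (\ref{G0}) this gives
\begin{equation}\label{Wbound}
\int(1+|U-V|)^2W^8\,d\nu\ll1.
\end{equation}

\subsubsection{Construction of the polynomials and proof of (\ref{good})}\label{construct}
Let $m\ge m_0$, and put $m_b=mK_b^2d_b^2$ and $E_b(x)=\sum_{0\le l\le m_b}x^l/l!$. The omitted terms of the exponential series total at most $e^{e|x|-m_b}$ in modulus, so
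\begin{equation}\label{trunc}
|e^{-x}E_b(x)-1|\le e^{4|x|-m_b}\qquad(x\in\mathbb C).
\end{equation}
For $a,j\in\{0,1\}$ define
\begin{gather*}
Z_b(\xi)=(\alpha_b-a+i\xi)\Re S_b+ij\Im S_b,\\
I_{a,j}=\kappa\int_{-1}^1(1-|\xi|)^2e^{-i\xi V}\prod_bE_b(Z_b(\xi))\,d\xi.
\end{gather*}
The required polynomials are
\begin{gather*}
Q_0=\Re I_{0,0},\qquad Q_1=\Re(2I_{1,0}+e^{-i\phi}I_{1,1}),\\
\Xi=\Bigl(\frac{U-V}m\Bigr)^2+\Bigl(\frac{U''}{mK}\Bigr)^2+\sum_b\Bigl(\frac{40K_b|S_b|}{m_b}\Bigr)^2.
\end{gather*}
They involve only primes $p\le X$. The height of $\Xi$ is at most $X^{40}$. By (\ref{blocks}), the logarithm of the height of $Q_a$ is at most
\[
40m\log X\sum_{d\ge1}d^2e^{1-d}\le300m\log X.
\]
So all three have height at most $T^\delta$.

Fix $z$. For complex $|\xi|\le2$ we have $|Z_b(\xi)|\le5K_b|S_b|$. By (\ref{trunc}), the entire function $\varrho(\xi)=\prod_be^{-Z_b(\xi)}E_b(Z_b(\xi))-1$ is bounded on this disc by
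\[
\mathcal E=\prod_b\bigl(1+e^{20K_b|S_b|-m_b}\bigr)-1.
\]
Cauchy's estimate gives $\varrho',\varrho''\ll\mathcal E$ on $[-1,1]$. The function $(1-|\xi|)^2\varrho(\xi)$ is continuous, vanishes at $\pm1$, and is smooth on either side of $0$. The trivial bound and two partial integrations show that, for real $x$,
\[
\int_{-1}^1(1-|\xi|)^2\varrho(\xi)e^{i\xi x}\,d\xi\ll\mathcal E(1+|x|)^{-2}\ll\mathcal EB(x).
\]
Taking $x=U-V$, we find $I_{a,j}=G_0e^{-aU+ij\Psi}(1+O(\mathcal E))$. As $2+\cos(\Psi-\phi)\ge1$, it follows that $Q_a=(1+O(\mathcal E))G_a$ for every $z$.

If $\Xi\le1$, then $20K_b|S_b|\le m_b/2$ for all $b$, so $\mathcal E\ll e^{-m/2}$. This proves (\ref{good}). For arbitrary $z$ we have $e^{20K_b|S_b|-m_b}\le e^{m_0-m}W_b$, whence $\mathcal E\le e^{m_0-m}W$ and
\begin{equation}\label{global}
Q_a=(1+O(e^{-m}W))G_a\ll WG_a.
\end{equation}

\subsubsection{Proof of (\ref{second})}
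Since $20K_b|S_b|\le m_0K_b^2d_b+W_b\ll K_b^2d_bW$, we have
\[
\Xi\ll m^{-2}\bigl((U-V)^2+(U''/K)^2+W^2\bigr).
\]
Lemma \ref{quad}, together with (\ref{global}), (\ref{Wbound}) and (\ref{Upp}), now gives
\[
\langle Q_0^2\rangle\ll\int W^2d\nu\ll1,\qquad
\langle\Xi Q_0^2\rangle\ll\int\Xi W^2d\nu\ll m^{-2},
\]
and likewise $\langle Q_1^2\rangle\ll\int W^2e^{-2U}d\nu\le T^{o(1)}$. In particular, the error term of Lemma \ref{afe} contributes $o(1)$ to the two remaining means.

Separating the large prime factors, write $A=\sum_rz(r)r^{-1/2}A_r$. Here $r\le T$ runs through the integers with no prime factor $p\le X$, and
\[
A_r=\sum_{p\mid n\Rightarrow p\le X}g\Bigl(\frac{\log rn}{\log T}\Bigr)\frac{z(n)}{\sqrt n}=\int_\R\hat g(y)r^{-iy/\log T}P_{y/\log T}\,dy.
\]
By (\ref{P0}) and $\int\hat g=g(0)=1$,
\begin{equation}\label{Ar}
A_r\ll e^U(1+R),\qquad A_1=P_0+O(e^UR).
\end{equation}
Note that $\sum_r1/r\le\prod_{X<p\le T}(1-1/p)^{-1}\ll m$. Integrating first over the $z_p$ with $p>X$, and using (\ref{Rbound}), (\ref{Wbound}) and (\ref{global}), we obtain
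\[
\E|A|^2Q_1^2=\sum_r\frac1r\,\E|A_r|^2Q_1^2\ll m\int(1+R)^2W^2\,d\nu\ll m.
\]
The height of $|A|^2Q_1^2$ is at most $T^{1/2+3\delta}$, because $|A|^2$ involves only the $z(n/n')$ with $n,n'\le T^{1/2+\delta}$. Thus Lemmas \ref{quad} and \ref{afe} give $\langle f^2Q_1^2\rangle\ll m$.

\subsubsection{Proof of (\ref{first})}
The polynomial $AQ_0Q_1$ also has height at most $T^{1/2+3\delta}$, and $\E|AQ_0Q_1|\ll\sqrt m$ by the above. Only $r=1$ contributes to its expectation, so
\[
\langle fQ_0Q_1\rangle=\E\bigl[2\Re(e^{-i\phi}A_1)Q_0Q_1\bigr]+o(1).
\]
By (\ref{global}) and (\ref{Ar}), replacing $Q_0Q_1$ by $G_0G_1$ costs $O(e^{-m}\int(1+R)W^2d\nu)=O(e^{-m})$. Replacing next $A_1$ by $P_0$ costs $O(\|R\|_1)=O(m^{-1/2})$. By (\ref{P0}), replacing $P_0$ by $e^{U+i\Psi}$ costs at most $\frac6{100}$. We are left with
\[
\int2\cos(\Psi-\phi)\bigl(2+\cos(\Psi-\phi)\bigr)d\nu
=1+\int\bigl(4\cos(\Psi-\phi)+\cos(2\Psi-2\phi)\bigr)d\nu,
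\]
which is $1+o(1)$ by (\ref{phase}). This gives (\ref{first}) for large $m$ and completes the proof of the proposition.

\subsection{Proof of Theorem \ref{Th2}}

Let $m$ be so large that (\ref{good}) implies $\frac12G_a\le Q_a\le2G_a$. Wherever $\Xi\le1$, both $Q_0$ and $Q_1$ are then positive and $Q_1\asymp e^{-U}Q_0$. Put $u=fe^{-U}$. Using (\ref{second}), we bound from above the contribution to (\ref{first}) of three classes of points $t_n$.
\begin{itemize}
\item The points with $\Xi>1$ contribute at most $\langle f^2Q_1^2\rangle^{1/2}\langle\Xi Q_0^2\rangle^{1/2}\ll m^{-1/2}$.
\item If $\Xi\le1$ and $u\le1/m$, then either $fQ_0Q_1\le0$ or $fQ_0Q_1\ll Q_0^2/m$. These points contribute at most $O(1/m)$.
\item If $\Xi\le1$ and $u\ge m^2$, then $fQ_0Q_1\ll f^2Q_1^2/m^2$. These points contribute $O(1/m)$.
\end{itemize}
We now fix $m$ so that the three bounds total at most $\frac14$. Then the set $\mathcal T$ of those $t_n\in(T_1,T_1+H_0)$ with $\Xi\le1$ and $1/m<u<m^2$ contributes at least $\frac14$. On $\mathcal T$ we have
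\[
f>0,\qquad|\log f-V|\le m+2\log m,\qquad|U'-V|\le2mK.
\]
By (\ref{G0}), (\ref{Lambda}) and $2\alpha V-\alpha^2\ell\le V^2/\ell$, each of its points satisfies
\[
fQ_0Q_1\ll m^2G_0^2\ll\sqrt L\exp\bigl(V^2/\ell+O_m(K^2)\bigr).
\]
Since $w\le1$, we conclude that
\[
\#\mathcal T\ge\frac{H_0\log T}{\sqrt L}\exp\bigl(-V^2/\ell-O_m(K^2)\bigr).
\]
The interval $[T,T+H]$ contains at least $H/(2H_0)$ disjoint intervals $(T_1,T_1+H_0)$. Adding their contributions proves the theorem.

\subsection{Proof of Theorem \ref{Th1}}

Let $c,C$ be the constants of Theorem \ref{Th2}. We may assume $c\le1/e$, so that $\ell\ge1$. Apply that theorem with $K=|k|+2$ to each $V=k\ell+3Cj$, where $j$ is an integer with $3C|j|\le\sqrt\ell$. There are $\gg\sqrt\ell$ such values, they satisfy $|V|\le K\ell$, and their windows are disjoint. In each window $|\zeta(\half+it)|^{2k}\ge e^{2kV-2C|k|}$, and
\[
2kV-\frac{V^2}\ell=k^2\ell-\frac{(V-k\ell)^2}\ell\ge k^2\ell-1.
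\]
The moment is therefore at least $H\log T\,\sqrt{\ell/L}\,\exp(k^2\ell-O(K^2))$. Since $L=\ell+\log(K^2\log K)\le K^2\ell$, the theorem follows with a larger $C$.

\subsection{Proof of Corollary \ref{Cor1}}

With the same $c,C$, take $K=\sqrt{c\log T/\log\log T}$ and $V=\log x+C$. For large $T$ and $|\log x|\le K/2$, Theorem \ref{Th2} applies and $V^2/\ell\le K^2$. It provides at least $He^{-(C+1)K^2}$ points with $f(t)\in[x,e^{2C}x]$. Renaming the constants gives the corollary.

\section{Upper bounds}

We use two known results. The first is
\begin{equation}\label{cont}
\int_T^{2T}|\zeta(\half+iu)|^{2k}\,du\ll_kT(\log T)^{k^2}.
\end{equation}
This is due to Heap, Radziwi\l\l{} and Soundararajan \cite{HRS} for $0\le k\le2$, and to Harper \cite{Har} for all $k\ge0$ under the Riemann hypothesis. The second, due to Arguin and Bailey \cite[Theorem 1.1]{AB1}, is
\begin{equation}\label{tail}
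\operatorname{meas}\{u\in[T,2T]:\ \log|\zeta(\half+iu)|>v\}\ll TL^{-1/2}e^{-v^2/L},
\end{equation}
uniformly for $v/L$ in a compact subset of $(0,2)$. A standard subharmonicity argument carries both over to the points $t_n$.

\begin{Lemma}\label{local}
For fixed $q>0$ and $T\le t\le2T$,
\[
|\zeta(\half+it)|^q\ll_q1+\int_{T/2}^{4T}\frac{|\zeta(\half+iu)|^q\log T}{1+(t-u)^2\log^2T}\,du.
\]
\end{Lemma}

\begin{proof}
The function $F(s)=(s-1)\zeta(s)/\bigl(s(s+\half-it)\bigr)$ is holomorphic and bounded for $\Re s\ge\frac12$. Hence $|F|^q$ is majorized by its Poisson integral. On the boundary $|F(\half+iu)|=|\zeta(\half+iu)|/|1+i(u-t)|$, and this is $O(1)$ outside $[T/2,4T]$. Put $r=1/\log T$. For $0<x\le r$ and $|y-t|\le r$ it follows that
\[
|\zeta(\half+x+iy)|^q\ll1+\int_{T/2}^{4T}|\zeta(\half+iu)|^q\frac{x\,du}{x^2+(y-u)^2}.
\]
By the functional equation, the same bound holds for $|\zeta(\half-x+iy)|^q$. Now $|\zeta(\half+it)|^q$ is at most the mean of $|\zeta|^q$ over the disc of radius $r$ about $\half+it$. It remains to observe that
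\[
\frac1{r^2}\int_0^r\int_{t-r}^{t+r}\frac{x\,dy\,dx}{x^2+(y-u)^2}\ll\frac r{r^2+(t-u)^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{Cor2}}

The lower bound in (\ref{sharp1}) is Theorem \ref{Th1}. That in (\ref{sharp2}) is Theorem \ref{Th2} with $K=3$ and $V+C+1$ in place of $V$, since then $\ell=L+O(1)$.

The points $t_n\in[T,2T]$ are $\gg1/\log T$ apart. So there are $O(T\log T)$ of them, and their kernels in Lemma \ref{local} have sum $O(\log T)$ at every $u$. With (\ref{cont}) this proves the upper bound in (\ref{sharp1}).

Let $M$ be the cardinality in (\ref{sharp2}), and use Lemma \ref{local} with $q=a$. Put $v_0=V-C_1$, with $C_1$ large in terms of $a$. The term $1$ and the $u$ with $|\zeta(\half+iu)|\le e^{v_0}$ then account for at most $\frac12e^{aV}$ of the bound in the lemma. Summing over the points counted by $M$, we get
\[
Me^{aV}\ll\log T\int_{T/2}^{4T}|\zeta(\half+iu)|^a\,\mathbf 1_{\log|\zeta(1/2+iu)|>v_0}\,du.
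\]
Put $v_1=(2-a/2)L$ and $\psi(v)=av-v^2/L$. Split the range $v_0<\log|\zeta|\le v_1$ into unit intervals and apply (\ref{tail}) at the heights $T/2$, $T$ and $2T$. Since $\psi'(v)\le-a/2$ for $v\ge v_0$, this part of the integral is $\ll TL^{-1/2}e^{\psi(V)}$. By (\ref{cont}) with $k=2$, the remaining part is
\[
\ll Te^{4L-(4-a)v_1}=Te^{\psi(v_1)+a^2L/4}\le Te^{\psi(V)-aL/2},
\]
because $\psi(V)-\psi(v_1)=(v_1-V)\bigl((v_1+V)/L-a\bigr)\ge\frac34aL$. Hence $M\ll T\log T\,L^{-1/2}e^{-V^2/L}$, as required.

\medskip
\textsc{Remark.} Two natural statements are not proved here. If the constant $C$ in the segment $[x,Cx]$ of Corollary \ref{Cor1} could be taken arbitrarily close to $1$, the values $\zeta(\half+it)$ would be dense in $\mathbb C$, as Ramachandra conjectured. One also expects each sign to occur at asymptotically half of the Gram points. Our two moments locate $fe^{-U}$ only within a bounded factor, and only on a positive share of the weight, so they decide neither question.

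\small
\begin{thebibliography}{99}

\bibitem{AB1}{\sc L.-P. Arguin, E. Bailey}, Large deviation estimates of Selberg's central limit theorem and applications, {\it Int. Math. Res. Not.} (2023); arXiv:2202.06799

\bibitem{AB2}{\sc L.-P. Arguin, E. Bailey}, Lower bounds for the large deviations of Selberg's central limit theorem, {\it Mathematika} {\bf 71} (2025); arXiv:2403.19803

\bibitem{ABR}{\sc L.-P. Arguin, P. Bourgade, M. Radziwi\l\l}, The Fyodorov--Hiary--Keating conjecture. I, arXiv:2007.00988

\bibitem{AC}{\sc L.-P. Arguin, N. Creighton}, Lower bounds for the large deviations and moments of the Riemann zeta function on the critical line, arXiv:2603.01711

\bibitem{BS}{\sc A. Bondarenko, K. Seip}, Large greatest common divisor sums and extreme values of the Riemann zeta function, {\it Duke Math. J.} {\bf 166} (2017), 1685--1701

\bibitem{CK}{\sc T. Christ, J. Kalpokas}, Lower bounds of discrete moments of the derivatives of the Riemann zeta-function on the critical line, {\it J. Th\'eor. Nombres Bordeaux} {\bf 25} (2013), 285--305

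\bibitem{HH}{\sc M.V. Hagen, W. Heap}, Asymptotics in Selberg's central limit theorem, arXiv:2612.30998

\bibitem{Har}{\sc A.J. Harper}, Sharp conditional bounds for moments of the Riemann zeta function, arXiv:1305.4618

\bibitem{HRS}{\sc W. Heap, M. Radziwi\l\l, K. Soundararajan}, Sharp upper bounds for fractional moments of the Riemann zeta function, {\it Q. J. Math.} {\bf 70} (2019), 1387--1396

\bibitem{HS}{\sc W. Heap, K. Soundararajan}, Lower bounds for moments of zeta and $L$-functions revisited, {\it Mathematika} {\bf 68} (2022), 1--14

\bibitem{HK}{\sc C. Hughes, S. Kim}, Moments of characteristic polynomials at random matrix Gram points, arXiv:2610.39856

\bibitem{KKS}{\sc J. Kalpokas, M.A. Korolev, J. Steuding}, Negative values of the Riemann zeta function on the critical line, {\it Mathematika} {\bf 59} (2013), 443--462

\bibitem{KSa}{\sc J. Kalpokas, P. \v Sarka}, Small values of the Riemann zeta function on the critical line, {\it Acta Arith.} {\bf 169} (2015), 201--220

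\bibitem{KS}{\sc J. Kalpokas, J. Steuding}, On the value-distribution of the Riemann zeta-function on the critical line, {\it Moscow J. Combin. Number Theory} {\bf 1} (2011), 26--42

\bibitem{Kor}{\sc M.A. Korolev}, On small values of the Riemann zeta-function at Gram points, {\it Sb. Math.} {\bf 205} (2014), 63--82

\bibitem{Pet}{\sc V.V. Petrov}, {\it Sums of independent random variables}, Springer 1975

\bibitem{RS}{\sc M. Radziwi\l\l, K. Soundararajan}, Moments and distribution of central $L$-values of quadratic twists of elliptic curves, {\it Invent. Math.} {\bf 202} (2015), 1029--1068

\bibitem{Sel}{\sc A. Selberg}, The zeta-function and the Riemann hypothesis, {\it C. R. Dixi\`eme Congr\`es Math. Scandinaves 1946}, Copenhagen 1947, 187--200

\bibitem{Sou}{\sc K. Soundararajan}, Extreme values of zeta and $L$-functions, {\it Math. Ann.} {\bf 342} (2008), 467--486

\bibitem{Tit}{\sc E.C. Titchmarsh}, {\it The theory of the Riemann zeta-function}, 2nd ed., revised by D.R. Heath-Brown, Oxford University Press 1986

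\end{thebibliography}
\end{document}
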